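# Optimally forced patterns near a Turing-Hopf bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far spatially uniform forcing can enhance or suppress a stripe pattern near a Turing-Hopf point. The forcing may have any waveform, may use feedback, and need not be weak compared with the distance from that point. For $n$-component reaction-diffusion systems on a fixed periodic domain, we prove bounds on the long-time pattern intensity that are sharp at leading order. One normal form coefficient separates two regimes. (i) In the first, a sinusoid at an explicit, strength-dependent frequency is the best signal of given power, and a square wave is the best of given amplitude. The known quadratic response is the weak limit of an exact law that crosses over to a two-thirds power. (ii) In the second, intermittent bursts are optimal at given power and outperform every sinusoid. There we also find the threshold amplitude for erasing the pattern. The Brusselator, where it is enhanced by forcing, belongs to the first regime. At the parameters we examine, the Lengyel-Epstein model of the CDIMA reaction belongs to the second.

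---

Chemical reactors give direct experimental access to Turing patterns [1,2] and to their control. In the photosensitive CDIMA reaction, uniform periodic light removes a pattern fastest at the frequency of the well-stirred oscillation [3]. Simulations show that on-off light is more effective than sinusoidal light [4], and a periodic feed can either create or destroy patterns [5]. These findings raise a design question: given a limited supply of forcing, which signal changes the pattern most, and by how much?

The resonance arises from the interaction of Turing and Hopf modes [6,7]. Topaz and Catllá [8] derived the forced normal form and solved it perturbatively for weak periodic forcing. They found that the pattern amplitude changes quadratically with forcing strength, in a direction set by a coupling coefficient $g_2$, and that the best frequency is detuned from the Hopf frequency. Their expansion requires the forcing to be small relative to the distance from the codimension-two point, and it diverges at that point. Related studies treat Turing modes of 2:1 forced oscillations [9] and linear instability criteria for periodic kinetics [10]. Optimal inputs have been found for entraining phase oscillators [11] and for switching between symmetry-broken states [12]. To our knowledge, none of this work bounds the effect of a general signal on a Turing pattern.

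In this Letter we obtain such bounds and construct signals that reach them. We first solve the optimization problem for amplitude equations with small error terms. We then prove that reaction-diffusion systems obey those equations for all time. Finally, we determine which regime applies in two chemical models.

*Normal form analysis.*—Consider

$$
\partial_t\mathbf u=\mathsf D\,\partial_x^2\mathbf u+\mathbf N(\mathbf u)+\epsilon^3 f(t)\,\mathbf p(\mathbf u),\qquad \mathbf u\in\mathbb R^n, \tag{1}
$$

on a fixed periodic interval. Here $\mathsf D$ is positive and diagonal, $\mathbf N$ and $\mathbf p$ are smooth, and $\mathbf N(0)=0$. All three may depend smoothly on $\epsilon^2$.

Put $J=\mathbf N'(0)$. At $\epsilon=0$, assume that $J-k^2\mathsf D$ has a simple eigenvalue $0$ at $k=\pm q\neq0$ and simple eigenvalues $\pm i\omega\ne0$ at $k=0$. Assume that all other eigenvalues, for all wave numbers allowed by the domain, have negative real part. The critical eigenvalues unfold as $\epsilon^2\lambda+O(\epsilon^4)$ and $i\omega+\epsilon^2\mu+O(\epsilon^4)$, where $\lambda=\mu=0$ is allowed. Write the critical part of $\mathbf u$ as

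$$
\epsilon\left(z_T\mathbf v_Te^{iqx}+z_H\mathbf v_He^{i\omega t}+c.c.\right).
$$

Let $\ell_{T,H}$ be the left eigenvectors, with $\ell_T\mathbf v_T=\ell_H\mathbf v_H=1$. We assume $\ell_H\mathbf p(0)\ne0$ and scale $\mathbf v_H$ so that it equals $1$.

The cubic coefficients $g_{1,2}\in\mathbb R$ and $g_{3,4}\in\mathbb C$ are given in (13) below. We assume $g_1<0$ and scale $\mathbf v_T$ so that $g_1=-1$. Following [8], set $\tilde\mu=\mu+\lambda g_4$ and $\tilde g_3=g_3+g_2g_4$. Define

$$
m=-\mathrm{Re}\,\tilde\mu,\quad a=-\mathrm{Re}\,g_3,\quad b=-\mathrm{Re}\,g_4,\quad c=-\mathrm{Re}\,\tilde g_3=a+bg_2 .
$$

We assume $a>0$ and $g_2c\ne0$. We exclude the case $g_2>0>c$, in which the cubic terms do not saturate growth.

Fix any large $M$. The signal may be any measurable function with $|f|\le M$, and the initial state any function with $\|\mathbf u(0)\|_{H^1}\le M\epsilon$ and $|z_T(0)|\ge1/M$. Throughout, $\epsilon$ is sufficiently small. Error constants may depend on the system, on $M$ and on the budget $F$ introduced below, but not on the signal or on time.

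Divide time into Hopf periods of length $2\pi/\omega$. On each period, let $f_H$ be the mean of $f(t)e^{-i\omega t}$. Dots denote derivatives in the slow time $\tau=\epsilon^2t$.

**Lemma.** *The solution of (1) exists and is $O(\epsilon)$ for all $t\geq0$. During an initial layer of length $t_0=O(\log(1/\epsilon))$, the amplitudes $z_{T,H}$ change by $o(1)$. For $t\ge t_0$ there are bounded functions $T=|z_T|^2+O(\epsilon)$ and $z=z_H+O(\epsilon)$, with $T>0$, such that*

$$
\dot T=2Ts,\qquad s=\lambda-T+g_2h+O(\epsilon), \tag{2a}
$$

$$
\dot z=f_H+(\mu+g_3h+g_4T)z+O(\epsilon), \tag{2b}
$$

*where $h=|z|^2$. Also $\|\partial_x\mathbf u\|_{L^2}=O(\epsilon\sqrt T)$. At the start of each Hopf period, $T$ and $z$ are functions of the current state.*

We prove the Lemma in the next section. We call $T$ the pattern intensity and say that the pattern is *erased* if $T\to0$. The Hopf mode is damped at the rate

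$$
\gamma=-\mathrm{Re}(\mu+g_3h+g_4T)=m+ah+b(T-\lambda).
$$

We limit the forcing by a budget $F>0$, in one of two senses:

$$
\text{power: }\ \limsup_{t\to\infty}\frac1t\int_0^tf^2\,dt'\le2F^2,\qquad\quad\text{amplitude: }\ |f|\le\frac{\pi F}{2}. \tag{3}
$$

Let $\langle\cdot\rangle$ be the average from the end of the initial layer up to time $\tau$. Under the power budget, Bessel's inequality on each period gives $\limsup\langle|f_H|^2\rangle\le F^2$. Under the amplitude budget $|f_H|\le F$, because $|\cos|$ has mean $2/\pi$. The weak forcing of [8] is the further limit $F\to0$.

Let $H$ be the smallest positive root, when one exists, of

$$
\sqrt H\,(m+cH)=F, \tag{4}
$$

and set

$$
T_*=\lambda+g_2H,\qquad \Delta_{opt}=\mathrm{Im}(\tilde\mu+\tilde g_3H),\qquad \omega_f=\omega+\epsilon^2\Delta_{opt}. \tag{5}
$$

**Theorem 1 (steady forcing is optimal).** *Let $c>0$. For every signal within either budget and every initial state, all limit points of $\langle T\rangle$ as $\tau\to\infty$ lie within $O(\epsilon)$ of the interval*

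$$
[\lambda,\ \max(T_*,0)]\quad\text{if } g_2>0,\qquad\qquad [T_*,\ \lambda]\quad\text{if } g_2<0<\lambda .
$$

*If $g_2>0$ and $T_*<0$, the pattern is erased whatever the signal. If $T_*>0$, the endpoint $T_*$ is attained by $f=2F\cos\omega_ft$ for the power budget and by $f=(\pi F/2)\,\mathrm{sign}\cos\omega_ft$ for the amplitude budget. These signals give $T=T_*+O(\epsilon)$ at all late times, for a nonempty open set of initial amplitudes that is independent of $\epsilon$.*

*Proof.* We use the fact that derivatives of bounded quantities average to zero, as in Volterra's averaging principle [13] and the auxiliary function method [14]. Write $\simeq$ and $\lesssim$ for relations that hold up to $O(\epsilon)$ plus terms that vanish as $\tau\to\infty$.

Average the derivatives of $T$, of $\log T$ (which is bounded above), and of $h$. In the last case use $\dot h/2=\mathrm{Re}(\bar zf_H)-\gamma h+O(\epsilon)$ and the Cauchy-Schwarz inequality. This gives

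$$
\langle sT\rangle\simeq0,\qquad\langle s\rangle\lesssim0,\qquad\langle\gamma h\rangle\lesssim F\langle h\rangle^{1/2}. \tag{6}
$$

Put $Y=(T-\lambda)/g_2$. By (2a),

$$
h\simeq Y+s/g_2,\qquad\gamma\simeq m+cY+as/g_2. \tag{7}
$$

With $\langle sT\rangle\simeq0$, it follows that

$$
g_2\langle sh\rangle\simeq\langle s^2\rangle-\lambda\langle s\rangle,\qquad
g_2^2\big(\langle Yh\rangle-\langle Y\rangle\langle h\rangle\big)\simeq\mathrm{Var}\,T-\langle T\rangle\langle s\rangle, \tag{8}
$$

where $\mathrm{Var}\,T=\langle T^2\rangle-\langle T\rangle^2$. Combining (7) and (8) yields the central identity

$$
\langle\gamma h\rangle\simeq(m+c\langle Y\rangle)\langle h\rangle+\frac{a\langle s^2\rangle+c\,\mathrm{Var}\,T-(a\lambda+c\langle T\rangle)\langle s\rangle}{g_2^2}. \tag{9}
$$

Suppose first that $g_2<0<\lambda$. By (6), the fraction in (9) is $\gtrsim0$ and $\langle h\rangle\gtrsim\langle Y\rangle$. Whenever $\langle Y\rangle>H$, we have $m+c\langle Y\rangle>0$, and (6) and (9) give

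$$
\langle Y\rangle^{1/2}(m+c\langle Y\rangle)\lesssim F.
$$

The function $\sqrt Y(m+cY)$ equals $F$ at $H$ and has slope at least $c\sqrt H$ beyond it. Hence $\langle Y\rangle\lesssim H$, that is, $\langle T\rangle\gtrsim T_*$. The opposite bound follows from $s\le\lambda-T+O(\epsilon)$.

Now let $g_2>0$. Averaging $s$ gives $\langle T\rangle\simeq\lambda+g_2\langle h\rangle-\langle s\rangle\gtrsim\lambda$. For the upper bound, fix $0<\delta\le\epsilon$. Along any sequence of times at which $T\ge\delta$, the logarithm of $T$ is bounded, so $\langle s\rangle\to0$. The preceding argument then applies and gives $\langle T\rangle\lesssim T_*$ along that sequence.

For a general $\tau$, let $\tau'\le\tau$ be the last time with $T\ge\delta$. The average up to $\tau$ is at most the larger of $\delta$ and the average up to $\tau'$. If $\tau'$ stays bounded, then $\limsup\langle T\rangle\le\delta$. In either case the upper bound follows. If $T_*<0$, then $\tau'$ must stay bounded for every $\delta$, so $T\to0$.

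Both proposed signals have $f_H=Fe^{i\Delta_{opt}\tau}+O(\epsilon^2)$. With $z=re^{i(\Delta_{opt}\tau+\theta)}$ and the errors omitted, (2b) becomes

$$
\dot r=F\cos\theta-\gamma r,\qquad
\dot\theta=\mathrm{Im}(\mu+g_3r^2+g_4T)-\Delta_{opt}-\frac Fr\sin\theta .
$$

By (4) and (5), $(T,r,\theta)=(T_*,\sqrt H,0)$ is an equilibrium. Its Jacobian is block triangular. The $\theta$ eigenvalue is $-F/\sqrt H$, and the $(T,r)$ block is

$$
\begin{pmatrix}-2T_*&4g_2T_*\sqrt H\\-b\sqrt H&-F/\sqrt H-2aH\end{pmatrix}. \tag{10}
$$

This block has negative trace and determinant $2T_*(m+3cH)>0$. The equilibrium is therefore exponentially stable. When the $O(\epsilon)$ errors are restored, a fixed neighborhood is still attracted to within $O(\epsilon)$ of it. ∎

For $m>0$ and $F\to0$, we have $T_*-\lambda\sim g_2F^2/m^2$ and $\Delta_{opt}\to\mathrm{Im}\,\tilde\mu$, which recovers the peak response of [8]. For large $F$, we have $T_*-\lambda\sim g_2(F/c)^{2/3}$, and this relation is exact at the codimension-two point. The exponent is that of a single forced Hopf oscillator [15], but the coefficient includes the back-reaction of the pattern.

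Identity (9) shows that fluctuations of $T$ waste power when $c>0$. When $c<0$ they can save it. In that case $g_2<0$ by assumption, and hence $b>0$. Define

$$
h_c=\frac{\lambda}{|g_2|},\qquad\gamma_c=m+ch_c,\qquad F_c=\gamma_c\sqrt{h_c},\qquad F_e=\max_{0\le h\le h_c}\sqrt h\,(m+ch).
$$

Explicitly, $F_e=2(m/3)^{3/2}|c|^{-1/2}$ if $m\le3|c|h_c$, and $F_e=F_c$ otherwise.

**Theorem 2 (bursts and erasure).** *Let $c<0$. Let $\lambda,m>0$, so that the unforced pattern is stable.*

*(i) Power budget. If $\gamma_c>0$, every signal and initial state satisfy*

$$
\liminf_{\tau\to\infty}\langle T\rangle\ge\lambda\left(1-F^2/F_c^2\right)-O(\epsilon). \tag{11}
$$

*For $F\le F_c$, $M$ large enough and any $\delta>0$, bursts bring $\limsup\langle T\rangle$ within $\delta$ of this bound once $\epsilon$ is small. If $\gamma_c<0$, a single burst erases the pattern.*

*(ii) Amplitude budget. Let $F<F_e$, and let the initial amplitudes lie in a fixed compact subset of $\{|z_T|^2>T_*,\ |z_H|^2<H\}$, a region that contains the unforced pattern. Then every signal gives $T\ge T_*-O(\epsilon)$ for all $t\geq t_0$, and a square wave that tracks the Hopf phase attains this bound. If $F>F_e$, such a square wave erases the pattern from every initial state.*

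*Proof.* We prove the two bounds first and then construct the signals.

For (i), note that $Y\le h_c$, so $m+cY\ge\gamma_c$. By (6)–(8),

$$
F\langle h\rangle^{1/2}\gtrsim\langle\gamma h\rangle\gtrsim\gamma_c\langle h\rangle+\frac{a}{g_2^2}\left(\langle s^2\rangle-\lambda\langle s\rangle\right)\gtrsim\gamma_c\langle h\rangle .
$$

Thus $\langle h\rangle\lesssim F^2/\gamma_c^2$. Since $\langle T\rangle\gtrsim\lambda+g_2\langle h\rangle$, we obtain (11).

For (ii), $F<F_e$ implies $H<h_c$ and $m+3cH>0$. Consider the region

$$
h\le H_1=H+C_2\epsilon,\qquad T\ge\lambda+g_2H_1-C_1\epsilon .
$$

Choose $C_1$ larger than the error constant in (2a). Then $s>0$ on the lower boundary for $T$. On the boundary $h=H_1$ we have $\gamma\ge m+cH_1-bC_1\epsilon$, and so

$$
\frac{d|z|}{d\tau}\le F-\sqrt{H_1}\,(m+cH_1)+O(\epsilon).
$$

The error constant here does not depend on $C_2$. Because $m+3cH>0$, the right side is negative for large $C_2$. The region is therefore invariant, which proves the bound.

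The signals use phase tracking. At the start of each Hopf period, read off $z=re^{i\theta}$, with $\theta=0$ if $r=0$. Then apply a sinusoid or square wave of frequency $\omega$ with $f_H=\varphi e^{i\theta}$. Here $\varphi(T,r)$ is real, and nonnegative for small $r$. Over that period, of slow length $\delta\tau=2\pi\epsilon^2/\omega$, the variable $z$ changes to

$$
e^{i\theta}\big[r+\delta\tau\,(\varphi-\gamma r+iO(r))\big]+O(\epsilon\,\delta\tau).
$$

The imaginary term affects the modulus only at order $\delta\tau^2$. Up to $O(\epsilon)$ errors in the rates, $(T,r)$ therefore follows Euler steps for

$$
\dot T=2T(\lambda-T+g_2r^2),\qquad\dot r=\varphi-\gamma r. \tag{12}
$$

The amplitude budget permits a square wave with $\varphi=F$. Orbits of (12) are then bounded, and its equilibria with $T>0$ correspond to roots of (4) below $h_c$. There are two cases.

- If $F<F_e$, the only equilibrium in the invariant region $\{r\le\sqrt H,\ T\ge T_*\}$ is its corner. This is a sink by (10).
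- If $F>F_e$, there is no equilibrium with $T>0$. On $T=0$, the equation $r[\gamma_c+a(r^2-h_c)]=F$ has exactly one positive root. It exceeds $\sqrt{h_c}$, so it is a sink with $s<0$.

In neither case can a closed orbit surround an equilibrium. By the Poincaré-Bendixson theorem, orbits converge to the sink. They enter any fixed neighborhood of it in bounded time, so the conclusion survives the $O(\epsilon)$ errors. In the second case $s$ eventually stays below a negative constant, and $T\to0$. This proves (ii).

To complete (i), define a burst as a sinusoid with $\varphi=\gamma r+R-r$, so that $\dot r=R-r$. Between bursts set $f=0$. In both phases $T$ and $r$ decrease whenever they are large. Hence $\varphi$ has a bound independent of $M$, and we take $M$ large enough to admit it.

If $\gamma_c>0$, choose $R=\sqrt{h_c}$. After a transient whose length depends on $\delta$ but not on $\epsilon$, a burst gives $|r-R|\le\delta$. Then $\dot T\le2T(O(\delta)-T)$, so after a further such transient $T=O(\delta)$ and $\varphi=F_c+O(\delta)$. Between bursts, $T\le\lambda+\delta$ after a similar transient. Let the bursts occupy a fraction $\vartheta$ of a sufficiently long cycle. The mean square of $f$ is then $2\vartheta F_c^2+O(\delta)$, and the mean of $T$ is at most $(1-\vartheta)\lambda+O(\delta)$. Taking $\vartheta$ slightly below $F^2/F_c^2$ proves sharpness.

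If $\gamma_c<0$, choose $R^2=h_c-\gamma_c/a>h_c$. One long burst brings the state near $(T,r)=(0,R)$. This is a sink of (12) with $\varphi=0$, and $s<0$ there. ∎

The bound in (ii) used only $|f_H|\le F+O(\epsilon)$. It therefore also covers sinusoids of power budget $F$ at any detuning $\epsilon^2\Delta$. For $\gamma_c>0$ and $F<F_c$, such a sinusoid lowers the intensity of the unforced pattern by at most $|g_2|F^2/(m+cH)^2$. Bursts of the same power lower it by $|g_2|F^2/\gamma_c^2$, which is strictly more. As $F\to0$ the ratio tends to $(m/\gamma_c)^2$, and this grows without bound as $\gamma_c\to0$. The mechanism is time sharing between two states, familiar from optimal periodic control [16].

Adding a constant to $f$ leaves $f_H$ unchanged. The amplitude budget thus includes all illumination protocols with $0\le f\le\pi F$. Near the Turing-Hopf point, the on-off forcing favored in [4] is therefore optimal among all protocols with the same peak intensity, provided its frequency or phase is chosen as above.

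*Perturbation analysis.*—We now prove the Lemma. The main issue is that the error in $\dot T$ must be proportional to $T$ for all time, since the proofs above use $\log T$.

Let $\mathcal L=\mathsf D\partial_x^2+J$, and let $\Pi$ be its projection onto the critical modes. Write $\|\cdot\|$ for the $H^1$ norm and $|\mathbf u|_1=\|\partial_x\mathbf u\|_{L^2}$. The operator $\mathcal L$ acts on each Fourier mode separately. In both $\|\cdot\|$ and $|\cdot|_1$, the operator $e^{t\mathcal L}(1-\Pi)$ is bounded by $Ce^{-\nu t}$ for some $\nu>0$, uniformly in $\epsilon$.

For $Z=(Z_T,Z_H)$, let $X(Z)$ be the vector field

$$
\big(Z_T[\epsilon^2\lambda+g_1|Z_T|^2+g_2|Z_H|^2],\ \ Z_H[i\omega+\epsilon^2\mu+g_3|Z_H|^2+g_4|Z_T|^2]\big).
$$

As in standard normal form theory [17], seek $\Psi(Z)=Z_T\mathbf v_Te^{iqx}+Z_H\mathbf v_H+c.c.+\dots$ as a cubic polynomial in $Z_Te^{iqx}$, $Z_H$ and their conjugates. We require $\Psi'(Z)X(Z)$ to match the unforced right side of (1), evaluated at $\Psi(Z)$, through third order.

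A monomial with frequency $\Omega$ and wave number $k$ is determined by $G(i\Omega,k)$, where $G(\zeta,k)=(\zeta+k^2\mathsf D-J)^{-1}$ at $\epsilon=0$. This inverse fails to exist only at $(\Omega,k)=(0,\pm q)$ and $(\pm\omega,0)$, where solvability fixes the $g_j$. Let $N_2,N_3$ be the second and third derivatives of $\mathbf N$ at $0$, and abbreviate $\mathbf v=\mathbf v_T$ and $\boldsymbol\eta=\mathbf v_H$. With $\mathbf w=G(i\omega,q)N_2(\mathbf v,\boldsymbol\eta)$ and $G_0=G(0,0)$,

$$
\begin{aligned}
g_1&=\ell_T\big[\tfrac12N_3(\mathbf v,\mathbf v,\mathbf v)+N_2(\mathbf v,G_0N_2(\mathbf v,\mathbf v))+\tfrac12N_2(\mathbf v,G(0,2q)N_2(\mathbf v,\mathbf v))\big],\\
g_2&=\ell_T\big[N_3(\mathbf v,\boldsymbol\eta,\bar{\boldsymbol\eta})+N_2(\mathbf v,G_0N_2(\boldsymbol\eta,\bar{\boldsymbol\eta}))+2\,\mathrm{Re}\,N_2(\bar{\boldsymbol\eta},\mathbf w)\big],\\
g_3&=\ell_H\big[\tfrac12N_3(\boldsymbol\eta,\boldsymbol\eta,\bar{\boldsymbol\eta})+N_2(\boldsymbol\eta,G_0N_2(\boldsymbol\eta,\bar{\boldsymbol\eta}))+\tfrac12N_2(\bar{\boldsymbol\eta},G(2i\omega,0)N_2(\boldsymbol\eta,\boldsymbol\eta))\big],\\
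g_4&=\ell_H\big[N_3(\mathbf v,\mathbf v,\boldsymbol\eta)+N_2(\boldsymbol\eta,G_0N_2(\mathbf v,\mathbf v))+2N_2(\mathbf v,\mathbf w)\big].
\end{aligned} \tag{13}
$$

For $|Z|=O(\epsilon)$ the residual is $O(\epsilon^4)$. Every $x$-dependent term contains $Z_T$ or $\bar Z_T$, so the residual is $O(\epsilon^3|Z_T|)$ in $|\cdot|_1$.

Write $\mathbf u=\Psi(Z)+\mathbf y$ with $\Pi\mathbf y=0$, which determines $Z$ by the inverse function theorem. Put $W=dZ/dt-X(Z)$. Equation (1) becomes

$$
\Psi'(Z)W+\partial_t\mathbf y=\mathcal L\mathbf y+\epsilon^3f\,\mathbf p(0)+\mathcal R .
$$

The term $\mathcal R$ collects the residual, the difference of the nonlinear terms at $\Psi+\mathbf y$ and at $\Psi$, and $\epsilon^3f[\mathbf p(\mathbf u)-\mathbf p(0)]$. We work on a time interval where $\|\mathbf u\|\le K\epsilon$, with $K$ to be chosen. The mean value theorem and the bound $|\Psi|_1\le C|Z_T|$ give

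$$
\|\mathcal R\|\le C(\epsilon\|\mathbf y\|+\epsilon^4),\qquad|\mathcal R|_1\le CE,\qquad E=\epsilon|\mathbf y|_1+(\|\mathbf y\|+\epsilon^3)|Z_T|.
$$

The matrix $\Pi\Psi'$ is the identity plus $O(\epsilon)$. The parts of $\Psi'$ that take $W_H$ to $x$-dependent functions are $O(|Z_T|)$. Applying $\Pi$ and $1-\Pi$ therefore gives

$$
W_H=\epsilon^3f+O(\epsilon\|\mathbf y\|+\epsilon^4),\qquad|W_T|\le CE,
$$

$$
\partial_t\mathbf y=\mathcal L\mathbf y+\mathcal S,\qquad\|\mathcal S\|\le C(\epsilon\|\mathbf y\|+\epsilon^3),\qquad|\mathcal S|_1\le CE .
$$

Duhamel's formula and Gronwall's inequality yield

$$
\|\mathbf y\|\le C_0\epsilon e^{-\nu t/2}+C\epsilon^3,
$$

with $C_0$ independent of $K$. Take $t_0=(4/\nu)\log(1/\epsilon)$, rounded up to a whole number of Hopf periods. Up to $t_0$ we have $W=O(\epsilon^2)$, so the scaled amplitudes change by $O(\epsilon t_0)$. From $t_0$ on, $\|\mathbf y\|\le C\epsilon^3$. In particular $|Z_T(t_0)|\ge\epsilon/(2M)$, and hence $|\mathbf y|_1\le C\epsilon^2|Z_T|$ at $t_0$.

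As long as $|\mathbf y|_1\le\epsilon|Z_T|$, we have $E\le C\epsilon^2|Z_T|$ and $|dZ_T/dt|\le C\epsilon^2|Z_T|$. Thus $Z_T$ does not vanish, and

$$
|Z_T(t')|\le e^{\nu(t-t')/2}|Z_T(t)|\qquad(t_0\le t'\le t).
$$

Duhamel's formula in $|\cdot|_1$ now improves the assumed inequality to $|\mathbf y|_1\le C\epsilon^2|Z_T|$. The inequality therefore persists. It follows that $W_T=O(\epsilon^3|Z_T|)$ and $|\mathbf u|_1=O(|Z_T|)$.

Define

$$
T=\frac{|Z_T|^2}{\epsilon^2},\qquad z=\frac{Z_He^{-i\omega t}}{\epsilon}-\epsilon^2\int_0^t\big(fe^{-i\omega t'}-f_H\big)\,dt' .
$$

The integral vanishes at the end of every Hopf period, so it is bounded. The estimates for $W$ are then equations (2).

It remains to choose $K$. For $\alpha>0$, the function $V=\alpha T+h$ satisfies

$$
\tfrac12\dot V\le-\big[\alpha T^2+(b-\alpha g_2)Th+ah^2\big]+C(1+V).
$$

This last constant is independent of $K$ once $\epsilon$ is small. The bracket is positive on the closed quadrant, away from the origin, for the following choices:

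- $\alpha$ large, if $g_2<0$;
- $\alpha$ small, if $g_2>0$ and $b\ge0$;
- $\alpha=-b/g_2$, if $g_2>0>b$, where the discriminant condition is exactly $c>0$.

Hence $V$ has a bound independent of $K$. For large $K$ the solution never reaches $\|\mathbf u\|=K\epsilon$, and all the estimates hold for all time. ∎

*Model study.*—The regime is decided by

$$
\kappa=\frac{g_2\,\mathrm{Re}\,g_4}{g_1\,\mathrm{Re}\,g_3},\qquad c=a(1-\kappa).
$$

This ratio does not depend on how the eigenvectors are scaled, so in this section we set their first components to $1$. In both models below, the nonlinear terms equal a fixed vector $\boldsymbol\beta$ times a scalar function $P$. With $d$ the ratio of diffusivities, the determinant of $G^{-1}$ is

$$
\Lambda=\zeta^2+(1+d)k^2\zeta+d(k^2-q^2)^2 .
$$

The spectral assumptions thus hold on any domain that fits a whole number of stripes. Also $\ell_T\boldsymbol\beta=d/(1+d)$ and $\ell_H\boldsymbol\beta=1/2$.

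The illuminated Lengyel-Epstein model [18], with forcing $I=\epsilon^3f$, is

$$
u_t=A-u-\frac{4uv}{1+u^2}-I+u_{xx},\qquad v_t=\sigma B\Big(u-\frac{uv}{1+u^2}+I\Big)+d\,v_{xx}.
$$

Take $A=10$. The Turing-Hopf point has $\sigma B=7/2$, $d=(57+40\sqrt2)/7$, $\omega^2=7$ and $q^2=4\sqrt2-5$. In the variables $(u,v)=(2+U,\ 5+7V/8)$, we have $\boldsymbol\beta=(1,1)$ and

$$
P=-\tfrac8{25}U^2+\tfrac{21}{50}UV-\tfrac{28}{125}U^3-\tfrac7{125}U^2V+\dots,\qquad G\boldsymbol\beta=\frac{(\zeta+dk^2,\ \zeta+k^2+5)}{\Lambda}.
$$

The eigenvectors are $\mathbf v_T=(1,(32-20\sqrt2)/7)$ and $\mathbf v_H=(1,1-5i/\sqrt7)$. Equation (13) gives

$$
g_1\approx-0.751,\quad g_2\approx-1.476,\quad\mathrm{Re}\,g_3=-0.405,\quad\mathrm{Re}\,g_4\approx-0.765 .
$$

Thus $\kappa\approx3.71$, and Theorem 2 applies. On the Hopf line $\mathrm{Re}\,\mu=0$ we have $m/\gamma_c=\kappa$. At low power, bursts there suppress the pattern $\kappa^2\approx13.8$ times as much as the best sinusoid. On the same line, forcing with amplitude below the erasure threshold cannot take the intensity of the unforced pattern below

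$$
\lambda\Big[1-\frac{\kappa}{3(\kappa-1)}\Big]\approx0.54\,\lambda .
$$

Just above the threshold, it can remove the pattern entirely.

The forced Brusselator [19] is

$$
u_t=A-(B+1)u+u^2v+I+u_{xx},\qquad v_t=Bu-u^2v+d\,v_{xx}.
$$

Put $S=\sqrt{1+A^2}$. The Turing-Hopf point has $B=S^2$, $d=(S+1)/(S-1)$, $\omega=A$ and $q^2=S-1$. In terms of the deviations $U,V$ from the steady state, $\boldsymbol\beta=(1,-1)$ and

$$
P=\frac{S^2}{A}U^2+2AUV+U^2V,\qquad G\boldsymbol\beta=\frac{(\zeta+dk^2,\ -\zeta-k^2-1)}{\Lambda}.
$$

The eigenvectors are $\mathbf v_T=(1,-S/(S+1))$ and $\mathbf v_H=(1,-1+i/A)$. The unforced coefficients are classical [6,7]. In our scaling they are

$$
g_1=\frac{(S+1)(8S^2-37S+33)}{18(S-1)^2},\qquad g_2=\frac{4S^5-9S^4-7S^3+3S^2+3S-2}{S(S-1)(5S^2-1)},
$$

$$
\mathrm{Re}\,g_3=-\frac{A^2+2}{2A^2},\qquad\mathrm{Re}\,g_4=\frac{4S^5-25S^4+2S^3+34S^2-2S-5}{A^2(5S^2-1)} .
$$

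The zeros of $g_1$ and $g_2$ reproduce the enhancing range $2.57<A\le3.26$ reported in [8]. For $2.1\le S\le4$, which contains that range, the numerator of $\mathrm{Re}\,g_4$ is less than $S^2(-9S^2+2S+34)<0$. Hence $c>0$, and Theorem 1 covers the whole enhancing range.

For example, take $A=3$ exactly at the codimension-two point, where the quadratic law diverges. Here $|\ell_H\mathbf p|=S/2$. Equation (4) shows that the optimally tuned signal $I=I_0\cos\omega_ft$ sustains stripes in $u$ of amplitude $\approx1.70\,I_0^{1/3}$ as $I_0\to0$. No signal of equal power in our class gives a larger mean intensity at leading order. By contrast, $A=\sqrt3$ gives $g_2<0$ and $\kappa=4816/1805>1$, so the Brusselator also has a bursting regime.

We have found the limits of uniform forcing for stripes near a Turing-Hopf point. The sign of $g_2$ sets the direction of the effect for every waveform, and the sign of $\mathrm{Re}\,\tilde g_3$ decides whether power is best spent steadily or in bursts. The theorems concern small amplitudes, forcing of size $O(\epsilon^3)$, and a domain that stays fixed as $\epsilon\to0$. They do not address sideband instabilities on very long domains or competition with hexagons. A direct experimental test would compare steady and intermittent resonant modulation of the light in the CDIMA reaction, at equal mean-square modulation.

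---

[1] A. M. Turing, Phil. Trans. R. Soc. B **237**, 37 (1952).

[2] V. Castets, E. Dulos, J. Boissonade, and P. De Kepper, Phys. Rev. Lett. **64**, 2953 (1990).

[3] A. K. Horváth, M. Dolnik, A. P. Muñuzuri, A. M. Zhabotinsky, and I. R. Epstein, Phys. Rev. Lett. **83**, 2950 (1999).

[4] M. Dolnik, A. M. Zhabotinsky, and I. R. Epstein, Phys. Rev. E **63**, 026101 (2001).

[5] B. Dúzs *et al.*, Commun. Chem. **6**, 3 (2023).

[6] H. Kidachi, Prog. Theor. Phys. **63**, 1152 (1980).

[7] A. De Wit, D. Lima, G. Dewel, and P. Borckmans, Phys. Rev. E **54**, 261 (1996).

[8] C. M. Topaz and A. J. Catllá, Phys. Rev. E **81**, 026213 (2010); arXiv:0907.0456.

[9] A. Yochelis, C. Elphick, A. Hagberg, and E. Meron, Europhys. Lett. **69**, 170 (2005).

[10] Y. Liang and X.-Q. Zhao, arXiv:2611.33442.

[11] T. Harada, H.-A. Tanaka, M. J. Hankins, and I. Z. Kiss, Phys. Rev. Lett. **105**, 088301 (2010); A. Zlotnik, Y. Chen, I. Z. Kiss, H.-A. Tanaka, and J.-S. Li, *ibid.* **111**, 024102 (2013).

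[12] P. W. Miller, arXiv:2607.16188.

[13] J. Hofbauer and K. Sigmund, *Evolutionary Games and Population Dynamics* (Cambridge University Press, 1998).

[14] I. Tobasco, D. Goluskin, and C. R. Doering, Phys. Lett. A **382**, 382 (2018).

[15] V. M. Eguíluz, M. Ospeck, Y. Choe, A. J. Hudspeth, and M. O. Magnasco, Phys. Rev. Lett. **84**, 5232 (2000).

[16] E. G. Gilbert, SIAM J. Control Optim. **15**, 717 (1977).

[17] M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011).

[18] I. Lengyel and I. R. Epstein, Science **251**, 650 (1991); A. P. Muñuzuri, M. Dolnik, A. M. Zhabotinsky, and I. R. Epstein, J. Am. Chem. Soc. **121**, 8065 (1999).

[19] I. Prigogine and R. Lefever, J. Chem. Phys. **48**, 1695 (1968); L. Yang, A. M. Zhabotinsky, and I. R. Epstein, Phys. Rev. Lett. **92**, 198303 (2004).
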